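\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\KMW}{\mathbf K_2^{MW}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ob}{\operatorname{ob}}

\title{Unstable $\A^1$-contractibility of Koras--Russell type varieties\\ and of Koras--Russell threefolds of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh asked when a smooth affine variety of the form
$$a(x_m)b(x_1,\ldots,x_{m-1})y+f(z,t)+x_m=0$$
is $\A^1$-contractible. She found a necessary condition, and showed that over an algebraically closed field of characteristic zero it implies stable $\A^1$-contractibility. We prove that over every perfect field her condition is necessary and sufficient for $\A^1$-contractibility itself. The same criterion holds for all smooth threefolds $a(x)y=F(x,z,t)$, which removes the suspension from a theorem of Dubouloz, Pauli and \O stv\ae r. We also prove that the Koras--Russell threefolds of the second kind are $\A^1$-contractible, answering a question recorded by those authors. The main ingredient is a description of torsors under non-abelian strongly $\A^1$-invariant sheaves near a cusp of a curve on a smooth surface.
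\end{abstract}

\section{Introduction}

In this article $k$ is a perfect field unless we say otherwise, $\overline k$ is an algebraic closure, and $\ell$ is a fixed prime invertible in $k$. A smooth $k$-scheme $X$ is \emph{$\A^1$-contractible} if $X\to\Spec k$ is an isomorphism in the unstable homotopy category $\mathcal H(k)$ of Morel and Voevodsky \cite{MV}. It is \emph{stably $\A^1$-contractible} if this map becomes an isomorphism after $\mathbb P^1$-stabilization.

The Koras--Russell threefolds of the first and of the second kind are the hypersurfaces
\begin{align}
x^ny+z^r+t^s+x&=0, && n,r,s\geqslant 2,\quad \gcd(r,s)=1,\label{first}\\
(x^d+z^r)^ey+t^s+x&=0, && d,r,s\geqslant 2,\quad e\geqslant 1,\quad \gcd(r,ds)=1.\label{second}
\end{align}
Over $\mathbb C$ they are topologically contractible but not isomorphic to $\A^3$ \cite{KML}. Hoyois, Krishna and \O stv\ae r proved that both kinds are stably $\A^1$-contractible \cite{HKO}. Dubouloz and Fasel proved that the first kind is $\A^1$-contractible \cite{DF}, and this was extended to higher dimensional analogues and to other bases in \cite{DG,Vij}. Dubouloz, Pauli and \O stv\ae r studied smooth threefolds
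\begin{equation}\label{three}
a(x)y=F(x,z,t),\qquad a\neq 0,
\end{equation}
over algebraically closed fields of characteristic zero \cite{DPO}. They showed that if the curves $F(\lambda,z,t)=0$ over the roots $\lambda$ of $a$ are integral, rational and unibranch, with one place at infinity, then one simplicial suspension of the threefold is $\A^1$-contractible. They left open whether the suspension is needed, and they record the $\A^1$-contractibility of \eqref{second} as an open question.

Ghosh \cite{Gh} considered the smooth varieties
\begin{equation}\label{family}
a(x_m)b(x_1,\ldots,x_{m-1})y+f(z,t)+x_m=0,\qquad a,b\neq0,\quad f\notin k.
\end{equation}
For a root $\lambda\in\overline k$ of $a$, let $\Gamma_\lambda=\Spec k(\lambda)[z,t]/(f+\lambda)$. The following is \cite[Question 1.1]{Gh}.

\medskip\noindent
{\bf Question 1.} Is the variety \eqref{family} $\A^1$-contractible exactly when all the curves $\Gamma_\lambda$ are?

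\medskip
Here the curves should be assumed geometrically integral, since the sheaf represented by a curve on smooth schemes does not see nilpotents. By a \emph{cuspidal line} over a field $K$ we mean an integral affine $K$-curve with normalization $\A^1_K$, such that the normalization map is bijective and induces isomorphisms of all residue fields. The affine line is an example. Over a perfect field, a geometrically integral affine curve is $\A^1$-contractible if and only if it is a cuspidal line (\cite[Theorem 1.3]{Gh}, \cite[Example 2.1]{AD}).

Ghosh proved the necessity in Question 1 \cite[Theorem 1.2]{Gh}. In the other direction she obtained stable contractibility over algebraically closed fields of characteristic zero \cite[Theorem 3.6]{Gh}, and unstable contractibility for special $a$ and $f$ \cite[Theorems 3.4 and 5.1]{Gh}. We answer the question over all perfect fields.

\begin{thm}\label{A}
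Let $X$ be a smooth variety of the form \eqref{family} over a perfect field $k$. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $X$ is $\A^1$-contractible.
\item $X$ is stably $\A^1$-contractible.
\item $X_{\overline k}\to\Spec\overline k$ induces isomorphisms on units, on Picard groups and on \'etale cohomology with coefficients in $\bZ/\ell$.
\item For every root $\lambda$ of $a$, the curve $\Gamma_\lambda$ is a cuspidal line over $k(\lambda)$.
\end{enumerate}
\end{thm}

In characteristic zero the Lin--Zaidenberg theorem \cite{LZ} leaves few possibilities for $f$, and (d)$\Rightarrow$(a) is close to \cite[Theorems 4.1 and 5.1]{Gh}. In positive characteristic there is no such normal form: there may be any number of singular curves $\Gamma_\lambda$, each with any number of cusps (Example 2). Over every imperfect field the answer to Question 1 is negative (Example 1).

We deduce Theorem \ref{A} from the next result, which is new also over $\mathbb C$.

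\begin{thm}\label{B}
Let $X$ be a smooth hypersurface of the form \eqref{three} over a perfect field $k$, and put $\Gamma_\lambda=\Spec k(\lambda)[z,t]/(F(\lambda,z,t))$. Then conditions {\rm (a)--(d)} of Theorem \ref{A} are equivalent.
\end{thm}

In particular the Koras--Russell fiber bundles of \cite{DPO} are $\A^1$-contractible. Our method also applies to the second kind.

\begin{thm}\label{C}
The Koras--Russell threefold \eqref{second} is $\A^1$-contractible over every field in which $s$ is invertible. In particular this holds over every field of characteristic zero.
\end{thm}

The difficulty in passing from stable to unstable statements lies in $\pi_0^{\A^1}$ and $\pi_1^{\A^1}$. To treat $\pi_1^{\A^1}$, we show that the non-abelian residue of a torsor along a cuspidal line is constant (Proposition \ref{key}). A dilation of the normalization reduces this to a statement about $\KMW$. The use of $\KMW$ at a cusp goes back to \cite{DF}. To treat $\pi_0^{\A^1}$ for the second kind, we glue a rational curve to homotopies defined over henselian fields. This is a ghost homotopy in the sense of \cite{BHS}.

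We do not determine which varieties \eqref{family} are $\A^1$-contractible over an imperfect field, and we do not address when they are affine spaces.

\subsection*{Organization of the article}
Section 2 reduces Theorem \ref{A} to dimension three and proves the necessary conditions. In Section 3 we set up residues of torsors (Subsection 3.1), study them at a cusp (Subsection 3.2), and prove Theorems \ref{A} and \ref{B} (Subsection 3.3). Section 4 proves Theorem \ref{C}.

\section{Necessary conditions for $\A^1$-contractibility}

For any smooth variety, (a) implies (b). Also (b) implies (c), because stable contractibility survives base change, and weight one motivic cohomology and \'etale cohomology with coefficients in $\bZ/\ell$ are representable in the stable category.

\subsection{Reduction to dimension three.}
Part (i) of the next lemma is the fiberwise argument of \cite[Theorem 5.1]{Gh}; see also \cite{DMO}.

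\begin{lem}\label{reduce}
Let $X$ be a smooth variety of the form \eqref{family}. Then the threefold $X_1=\{a(x)y+f(z,t)+x=0\}$ is smooth. Moreover:
\begin{enumerate}[\rm (i)]
\item if $X_1$ is $\A^1$-contractible, then so is $X$;
\item if $X$ satisfies {\rm (c)}, then so does $X_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Project $X$ to $B=\Spec k[x_1,\ldots,x_{m-1}]$. Over $B^\circ=\{b\neq0\}$, replacing $by$ by $y$ identifies $X$ with $X_1\times B^\circ$. Hence $X_1$ is smooth. Over $Z=V(b)$, eliminating $x_m$ identifies $X$ with $\A^3_Z$. So $X\to B$ is a family of smooth hypersurfaces, and is therefore smooth.

Let $i\colon Z\to B$ be the inclusion. The localization theorem \cite[\S3, Theorem 2.21]{MV} says that the homotopy pushout of $B^\circ\leftarrow X_1\times B^\circ\to X$ in $\mathcal H(B)$ is $i_*i^*X$. This is the final object $B$, since $i^*X=\A^3_Z$. Thus
$$
\begin{array}{ccc}
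X_1\times B^\circ&\longrightarrow&X\\
\downarrow&&\downarrow\\
B^\circ&\longrightarrow&B
\end{array}
$$
is homotopy cocartesian in $\mathcal H(B)$, and hence in $\mathcal H(k)$. This gives (i).

For (ii) we may assume $k=\overline k$. Let $E^*$ be weight one motivic cohomology or \'etale cohomology with coefficients in $\bZ/\ell$. By (c), $E^*(B)\to E^*(X)$ is bijective. By the square, so is $E^*(B^\circ)\to E^*(X_1\times B^\circ)$. A rational point of $B^\circ$ makes $E^*(k)\to E^*(X_1)$ a retract of this map.
\end{proof}

\subsection{The curves $\Gamma_\lambda$.}
The following argument with units and Euler characteristics is of a kind familiar for affine modifications over $\mathbb C$; compare \cite{KZ}.

\begin{prop}\label{nec}
For a smooth hypersurface $X$ of the form \eqref{three}, {\rm (c)} implies {\rm (d)}.
\end{prop}

\begin{proof}
Assume first that $k=\overline k$, and let $\Lambda$ be the set of roots of $a$. By (c), $X$ is connected, hence integral. It contains the open set $U=(\A^1\setminus\Lambda)\times\A^2$, whose complement is the union of the divisors $\Gamma_\lambda\times\A^1$.

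Since $\cO(X)^*=k^*$ and $\operatorname{Pic}X=0$, the divisor map identifies $\cO(U)^*/k^*$ with the free abelian group on the components of $X\setminus U$. The former group has basis $x-\lambda$, $\lambda\in\Lambda$. Hence each $\Gamma_\lambda$ is an integral curve.

By (c) and Poincar\'e duality, the compactly supported Euler characteristic of $X$ is $1$. Therefore
$$1=1-|\Lambda|+\sum_{\lambda\in\Lambda}\chi_c(\Gamma_\lambda).$$
An integral affine curve of geometric genus $g$, with $n_\infty\geqslant1$ places at infinity and $b_P$ branches at $P$, has
$$\chi_c=2-2g-n_\infty-\sum_P(b_P-1)\leqslant 1.$$
Equality holds only for cuspidal lines. So every $\Gamma_\lambda$ is a cuspidal line.

Now let $k$ be perfect. Normalization commutes with base change to $\overline k$, and $\A^1$ has no non-trivial forms over $k(\lambda)$. So the normalization of $\Gamma_\lambda$ is $\A^1_{k(\lambda)}$. The normalization map is radicial, and closed points have perfect residue fields. Hence the residue field extensions are trivial.
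\end{proof}

\noindent
{\bf Example 1.} Let $k$ be imperfect of characteristic $p$ and let $c\in k\setminus k^p$. Put
$$f=t^\ell-z(z^p-c)^\ell,\qquad X=\{x^2y+f+x=0\}.$$
Then $X$ is smooth and $\Gamma_0$ is geometrically integral. The normalization $u\mapsto(u^\ell,u(u^{p\ell}-c))$ of $\Gamma_0$ is an isomorphism away from the point $Q=\{z^p=c,\ t=0\}$.

The residue field of $Q$ is inseparable over $k$. So a morphism from a connected smooth $k$-scheme to $\Gamma_0$ is either dominant or avoids $Q$, and in both cases it lifts uniquely to $\A^1$. Thus $\Gamma_0$ represents the same sheaf as $\A^1$, and it is $\A^1$-contractible. Over $\overline k$, however, it has $\ell$ branches at $Q$. By Proposition \ref{nec}, $X$ is not even stably $\A^1$-contractible. \qed

\section{Sufficient conditions for $\A^1$-contractibility}

\subsection{Preliminary results.}
Sheaves, torsors and cohomology are taken in the Nisnevich topology on smooth $k$-schemes. They are extended to essentially smooth schemes by passing to the limit. We write $[Y,X]$ for the set of maps in $\mathcal H(k)$, extended in the same way.

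A sheaf of groups $G$ is \emph{strongly invariant} if $H^0(-,G)$ and $H^1(-,G)$ are $\A^1$-invariant. An abelian sheaf $M$ is \emph{strictly invariant} if all $H^i(-,M)$ are $\A^1$-invariant. The letters $G$ and $M$ always denote such sheaves. The spaces $BG$ and $K(M,n)$ are $\A^1$-local. Put
$$G_{-1}(Y)=\ker\bigl(G(Y\times\Gm)\to G(Y\times 1)\bigr),\qquad G_{-n-1}=(G_{-n})_{-1}.$$
We use the following results of Morel.

\begin{enumerate}[\rm (M1)]
\item The sheaf $\pi_1^{\A^1}$ of a pointed space is strongly invariant, and $\pi_n^{\A^1}$ is strictly invariant for $n\geqslant2$. Cokernels of maps of strictly invariant sheaves are strictly invariant. The sheaf $G_{-1}$ is strongly invariant, and $M_{-1}$ is strictly invariant \cite[Chapters 2, 5 and 6]{Mo2}.

\item The strictly invariant sheaf $\KMW=\pi_1^{\A^1}(\A^2\setminus0)$ is the free strongly invariant sheaf of groups on $\Gm\wedge\Gm$ \cite[Theorem 3.37 and \S7.3]{Mo2}. That is, there is $\iota\in(\KMW)_{-2}(k)$ such that $\varphi\mapsto\varphi_*\iota$ is a bijection $\operatorname{Hom}(\KMW,G)\to G_{-2}(k)$ for every $G$.

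\item For $D$ closed in a smooth scheme $Y$, the groups $H^*_D(Y,M)$ are computed by the Rost--Schmid complex \cite[Chapter 5]{Mo2}. Its term of degree $i$ is
$$\bigoplus_{y\in Y^{(i)}\cap D}M_{-i}\bigl(k(y);\ \omega_{k(y)/k}\otimes\omega_Y^{\vee}\bigr).$$
The differential on the summand of $y$ is given by the residues on the normalization of $\overline{\{y\}}$, followed by transfers. Twisting by a line uses an action of units that is trivial on squares.

\item If $U$ is a dense open subset of a smooth variety $X$, then $X/U$ is $\A^1$-connected (\cite[Lemma 6.1.4]{Mo1}; see also \cite{HK} for finite fields).
\end{enumerate}

Call a smooth scheme $Y$ \emph{cohomologically trivial} if $H^1(Y,G)=*$ for all $G$, and $H^i(Y,M)=0$ for all $M$ and all $i\geqslant2$. This property is unchanged on replacing $Y$ by $Y\times\A^1$.

\begin{lem}\label{criterion}
Let $X$ be a cohomologically trivial smooth variety with function field $L$. Suppose that the generic point and some $o\in X(k)$ have the same class in $[\Spec L,X]$. Then $X$ is $\A^1$-contractible.
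\end{lem}

\begin{proof}
The inclusion of some dense open set $U$ is homotopic to the constant map $o$. Hence $X$ is a retract of $X/U$ in $\mathcal H(k)$, and it is $\A^1$-connected by (M4).

Write $\pi_i=\pi_i^{\A^1}(X,o)$. Let $n\geqslant1$ and suppose that $\pi_i$ is trivial for $i<n$. The Postnikov map $X\to K(\pi_n,n)$ induces an isomorphism on $\pi_n$. By (M1) its class lies in $H^n(X,\pi_n)$, which is trivial. So $\pi_n$ is trivial. By induction all homotopy sheaves vanish.
\end{proof}

\begin{lem}\label{line}
A dense open subset $V\subset\A^1$ is cohomologically trivial. Every $G$-torsor on $V\times\Gm$ is trivial.
\end{lem}

\begin{proof}
The Nisnevich cohomological dimension of $V$ is at most one. A torsor on $V$ is trivial on a dense open subset $V_1$. Glue it to the trivial torsor on $V_1\cup(\A^1\setminus V)$. The result is a torsor on $\A^1$, hence trivial.

The same argument over $k(V)$ shows that a torsor on $V\times\Gm$ is trivial on $V_1\times\Gm$ for some dense open $V_1\subset V$. Gluing as before extends it to $\A^1\times\Gm$, where all torsors are trivial by the first part.
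\end{proof}

We next define residues; compare \cite[\S2.3]{Mo2}. Let $D$ be closed in a smooth scheme $Y$. A \emph{$G$-pair} on $(Y,D)$ is a left $G$-torsor $\cP$ on $Y$ with a section $\theta$ over $Y\setminus D$. An element $g\in G(Y\setminus D)$ gives a pair $(G,g)$.

Isomorphism classes of pairs are the pointed homotopy classes of maps $Y/(Y\setminus D)\to BG$. In particular they satisfy Nisnevich excision. The trivial class consists of the pairs whose section extends over $Y$. For $G=M$ the classes form the group $H^1_D(Y,M)$.

Suppose that $D$ is a smooth divisor with equation $h=0$. The deformation space
$$\mathcal D=\{\tau h'=h\}\subset Y\times\Spec k[\tau,h']$$
has fibers $Y$ at $\tau=1$ and $D\times\A^1$ at $\tau=0$. By homotopy purity \cite[\S3, Theorem 2.23]{MV}, restricting classes of pairs from $(\mathcal D,\{h'=0\})$ to either fiber is bijective. A pair on $(D\times\A^1,D\times0)$ has trivial torsor, because the torsor is trivial on $D\times1$. It is therefore isomorphic to $(G,\gamma)$ for a unique $\gamma\in G_{-1}(D)$. We obtain a bijection
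$$\partial_h\colon\{\text{classes of $G$-pairs on }(Y,D)\}\xrightarrow{\ \sim\ }G_{-1}(D),$$
called the \emph{residue}. It has the following properties.

\begin{enumerate}[\rm (R1)]
\item It commutes with homomorphisms $G\to G'$, and with pullback along any map of smooth schemes $Y'\to Y$ under which $h$ pulls back to the equation of a smooth divisor.
\item For $\gamma\in G_{-1}(k)\subset G(\Gm)$, we have $\partial_h(\cP,\gamma(h)\theta)=\gamma\cdot\partial_h(\cP,\theta)$.
\item If $\partial_h(\cP,\theta)=\partial_h(G,g)$, then $g^{-1}\theta$ extends over $Y$.
\end{enumerate}
Property (R1) is the functoriality of $\mathcal D$. For (R2), multiplication by $\gamma(h')$ commutes with restriction to both fibers. For (R3), an isomorphism $(G,g)\to(\cP,\theta)$ sends $1$ to the required extension.

If $D$ is a reduced but singular divisor, the residue of a pair means the residue of its restriction to $(Y\setminus D_{\rm sing},D_{\rm reg})$.

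\begin{lem}\label{abelian}
Let $D=\{h=0\}$ be a reduced divisor in a smooth scheme $Y$. Suppose that its normalization $\widetilde D$ is smooth, and that $\nu\colon\widetilde D\to D$ is bijective with trivial residue field extensions.
\begin{enumerate}[\rm (i)]
\item If $\widetilde D$ is an affine space over a finite extension of $k$, then $H^i_D(Y,M)=0$ for $i\geqslant2$.
\item If $Y$ is a surface, then the residue of every $M$-pair on $(Y,D)$ extends to an element of $M_{-1}(\widetilde D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Corresponding points of $D$ and $\widetilde D$ have the same residue field, and their closures have the same normalization. So the complex in (M3) is the Rost--Schmid complex of $\widetilde D$ with coefficients in $M_{-1}$, twisted by $\mathcal L=\omega_{\widetilde D}\otimes\nu^*\omega_Y^\vee$ and shifted by one. Thus
$$H^i_D(Y,M)\cong H^{i-1}(\widetilde D,M_{-1}(\mathcal L)).$$
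In case (i), $\mathcal L$ is trivial and the claim follows from strict invariance.

In case (ii), $\mathcal L$ restricts to the normal bundle on $D_{\rm reg}$, where $h$ trivializes it. By adjunction, this rational section of $\mathcal L$ has a pole at each point $\widetilde P$ of order equal to the conductor exponent. For a curve on a smooth surface, this exponent is twice the length of $\cO_{\widetilde D,\widetilde P}/\cO_{D,\nu(\widetilde P)}$ \cite[IV.11]{Se}. Since squares act trivially, $h$ identifies $M_{-1}(\mathcal L)$ with $M_{-1}$ on all of $\widetilde D$.
\end{proof}

\subsection{Torsors near a cusp.}
We now prove the non-abelian version of Lemma \ref{abelian}(ii) for cuspidal lines.

\begin{prop}\label{key}
Let $S$ be a smooth surface, and let $C=\{h=0\}\subset S$ be a cuspidal line over a finite extension $k'$ of $k$. Put $V=C_{\rm reg}\subset\A^1_{k'}$. Then the residue $\rho\in G_{-1}(V)$ of any $G$-pair on $(S,C)$ is constant, that is, it comes from $G_{-1}(k')$.
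\end{prop}

\begin{proof}
As $G_{-1}$ is an $\A^1$-invariant sheaf, it suffices to extend $\rho$ across the point of $\A^1_{k'}$ above each singular point $P$. This can be checked on a Nisnevich neighborhood of that point. So we may extend scalars to $k(P)$, and remove from $S$ the components of the base change of $C$ not containing the chosen rational point above $P$. We may thus assume that $k'=k$, that $P$ is rational, and that $P$ lies under the point $u=0$ of $\A^1=\Spec k[u]$.

\smallskip\noindent
{\it Step 1: a local presentation.} This is an elementary case of Gabber's presentation lemma. Choose local parameters $z,t$ at $P$. They define an \'etale map from an affine neighborhood $S_0$ of $P$ to $\A^2$. Since $C$ is integral and singular at $P$, the function $z$ is not zero on $C$.

Let $R$ be the henselization of $k[z]$ at the origin. Then $\cO^h_{C,P}$ is a finite $R$-algebra, and it is generated by $t$ by Nakayama's lemma. Its spectrum $C^h$ is therefore closed in $\A^1_R$. It is open and closed both in $(C\cap S_0)_R$ and in its own preimage under the \'etale map $(S_0)_R\to\A^1_R$. Remove the remaining parts of these two closed sets from $(S_0)_R$, and descend from $R$ to a finite level.

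We obtain a connected Nisnevich neighborhood $(B,0)$ of the origin of the $z$-line, on which $z$ vanishes only at $0$, a Nisnevich neighborhood $(S',P)$ of $(S,P)$, and an \'etale map $S'\to B\times\A^1_t$. After shrinking $B$, the curve $C'=C\times_SS'$ has the following properties:
\begin{itemize}
\item it maps isomorphically onto a closed subscheme of $B\times\A^1$, and is the full preimage of that subscheme;
\item it is finite over $B$, it misses $\{t=1\}$, and its only point over $0$ is $P=(0,0)$;
\item $C'\setminus P$ maps into $V$.
\end{itemize}
By excision, pairs on $(S',C')$ are the same as pairs on $(B\times\A^1,C')$. This remains true after smooth base change on $B$.

\smallskip\noindent
{\it Step 2: an obstruction.} Let $Z$ be $\Spec k$ or $\A^1$. Let $W$ be an open neighborhood of $0\times Z$ in $B\times Z$, and put $W^\circ=W\setminus(0\times Z)$. A subscript $W$ or $W^\circ$ denotes base change from $B$.

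An element $\alpha\in G_{-1}(C'_{W^\circ})$ is the residue $\partial_h$ of a unique class of pairs on $(S'_{W^\circ},C'_{W^\circ})$. Let $(\cP,\theta)$ be the corresponding pair on $(W^\circ\times\A^1,C'_{W^\circ})$. By strong invariance, $\cP$ has a unique global section $\theta_0$ that agrees with $\theta$ on $\{t=1\}$. Write $\theta=g_\alpha\theta_0$. The element $g_\alpha$ depends only on $\alpha$.

In $Y=(W\times\A^1)\setminus C'_W$, the divisor $\{z=0\}$ is $Z\times\Gm$, and $g_\alpha$ is defined on its complement. Put
$$\ob(\alpha)=\partial_z(G,g_\alpha)\in G_{-1}(Z\times\Gm).$$
Since $g_\alpha=1$ on $\{t=1\}$, (R1) gives $\ob(\alpha)\in G_{-2}(Z)$. Also by (R1), $\ob$ commutes with shrinking $W$, with homomorphisms $G\to G'$, and with restriction to rational points of $Z$.

For $Z=\Spec k$ we claim that
\begin{equation}\label{obs}
\ob(\alpha)=1\iff\alpha\text{ is the residue of a pair on }(S'_W,C'_W).
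\end{equation}
Indeed, if $\ob(\alpha)=1$ then $g_\alpha$ extends over $Y$, and $(G,g_\alpha)$ gives such a pair. Conversely, given such a pair, we can construct $\theta_0$ over all of $W\times\A^1$. This extends $g_\alpha$ over $Y$.

\smallskip\noindent
{\it Step 3: dilation.} The open sets $\Gm$ and $V\cup\{0\}$ cover $\A^1$ and intersect in $V$. Since $H^1(\A^1,G_{-1})=*$, we can write
$$\rho=\rho_1\rho_2,\qquad \rho_1\in G_{-1}(\Gm),\quad\rho_2\in G_{-1}(V\cup\{0\}).$$
Take $Z=\Spec k[\sigma]$, and let $\widetilde C'=C'\times_C\A^1$ be the normalization of $C'$. The closed subset $\{\sigma u\notin V\cup\{0\}\}$ of $\widetilde C'\times Z$ does not meet $\{u=0\}$. Its image in $B\times Z$ is closed, by finiteness, and misses $0\times Z$. Let $W$ be the complement of this image. Then
$$\alpha(u,\sigma)=\rho_1(u)\rho_2(\sigma u)$$
is defined on $C'_{W^\circ}$, and $\ob(\alpha)\in G_{-2}(\A^1)=G_{-2}(k)$ is constant. Comparing $\sigma=0$ with $\sigma=1$, and using \eqref{obs}, gives
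$$\ob(\rho_1\cdot\rho_2(0))=\ob(\rho)=1.$$
Put $\gamma=\rho_1(1)\rho_2(0)\in G_{-1}(k)$ and $\delta=\gamma^{-1}\rho_1\,\rho_2(0)$. Then $\delta\in G_{-1}(\Gm)$ is trivial at $u=1$, so $\delta\in G_{-2}(k)$. By \eqref{obs} and (R2), $\ob(\delta)=1$.

\smallskip\noindent
{\it Step 4: reduction to abelian coefficients.} By (M2), $\delta=\varphi_*\iota$ for a homomorphism $\varphi\colon\KMW\to G$. Regard $\iota$, like $\delta$, as a function of $u$. Again by (M2), $\ob(\iota)=\epsilon_*\iota$ for an endomorphism $\epsilon$ of $\KMW$. Then
$$(\varphi\epsilon)_*\iota=\varphi_*\ob(\iota)=\ob(\delta)=1.$$
Hence $\varphi\epsilon$ is trivial, and $\varphi$ factors through the strictly invariant sheaf $M=\operatorname{coker}\epsilon$.

The image $\overline\iota\in M_{-2}(k)\subset M_{-1}(\Gm)$ of $\iota$ satisfies $\ob(\overline\iota)=0$. By \eqref{obs} and Lemma \ref{abelian}(ii), its pullback to $C'\setminus P$ extends over $\widetilde C'$. Since $\widetilde C'$ is a Nisnevich neighborhood of $0\in\A^1$, the element $\overline\iota$ extends over $\A^1$. So it is constant, and it vanishes at $u=1$. Therefore $\overline\iota=0$ and $\delta=1$.

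It follows that $\rho_1$ is constant, so $\rho=\rho_1\rho_2$ extends across $u=0$.
\end{proof}

\subsection{Contractibility of Koras--Russell type varieties.}

\begin{prop}\label{fill}
Let $X$ be a smooth affine variety of dimension $n+2$, let $h\colon X\to\A^1$ be a morphism, and let $\Lambda\subset\A^1$ be a finite set of closed points. Suppose that for each $\lambda\in\Lambda$ the scheme-theoretic fiber $E_\lambda$ is $k(\lambda)$-isomorphic to $C_\lambda\times\A^n$, where $C_\lambda$ is a cuspidal line over $k(\lambda)$. If $U=X\setminus h^{-1}(\Lambda)$ is cohomologically trivial, then so is $X$.
\end{prop}

\begin{proof}
For $i\geqslant2$, Lemma \ref{abelian}(i) and the exact sequence
$$\bigoplus_\lambda H^i_{E_\lambda}(X,M)\to H^i(X,M)\to H^i(U,M)$$
give $H^i(X,M)=0$.

Let $\cP$ be a $G$-torsor on $X$, and choose a section $\theta$ over $U$. Let $q$ be a separable polynomial with zero set $\Lambda$, and put $E=\{q(h)=0\}$. The residue $\partial_{q(h)}(\cP,\theta)$ has components
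$$\rho_\lambda\in G_{-1}((C_\lambda)_{\rm reg}\times\A^n)=G_{-1}((C_\lambda)_{\rm reg}).$$

Fix $\lambda$, and lift the coordinates of $\A^n$ from $E_\lambda$ to functions $y_1,\ldots,y_n$ on $X$. Their differentials are independent at each point of $E_\lambda$, since they are already independent in $\Omega_{E_\lambda}$. Hence $\{y_1=\cdots=y_n=0\}$ is a smooth surface in a neighborhood of $C_\lambda\times0$, and $q(h)$ cuts out $C_\lambda$ on it. By (R1) and Proposition \ref{key}, $\rho_\lambda\in G_{-1}(k(\lambda))$.

There is a pair on $(\A^1,\Lambda)$ whose residue $\partial_q$ is $(\rho_\lambda)_\lambda$. Its torsor is trivial, so it has the form $(G,g)$. By (R1) and (R3), the section $h^*(g)^{-1}\theta$ extends over $X\setminus E_{\rm sing}$.

Finally, $E_{\rm sing}$ is a disjoint union of affine spaces of codimension two in $X$, so its normal bundle is trivial. By homotopy purity, $X/(X\setminus E_{\rm sing})$ is a double simplicial suspension. Every pointed map from it to $BG$ is therefore trivial, and the section extends over $X$.
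\end{proof}

\begin{thm}\label{fibration}
Let $X$, $h$ and $\Lambda$ be as in the first two sentences of Proposition \ref{fill}. If $h$ is a trivial $\A^{n+1}$-bundle over $\A^1\setminus\Lambda$, then $X$ is $\A^1$-contractible.
\end{thm}

\begin{proof}
By Lemma \ref{line} and Proposition \ref{fill}, $X$ is cohomologically trivial. Let $L=k(X)$. We first construct a section of $h_L\colon X_L\to\A^1_L$.

Let $\mu$ be a point of $\Lambda_L$, with completed local ring $\widehat\cO_\mu$ and fraction field $\widehat K_\mu$. Since $L$ is infinite, the fiber over $\mu$ has a smooth rational point. By Hensel's lemma, $h_L$ has a section over $\widehat\cO_\mu$. The sections over $\widehat K_\mu$ form the space $\widehat K_\mu^{\,n+1}$. As $X$ is affine, those that extend over $\widehat\cO_\mu$ form an open subset, which we have seen is non-empty. By the Chinese remainder theorem, $\cO(\A^1_L\setminus\Lambda_L)$ is dense in $\prod_\mu\widehat K_\mu$. So some section over $\A^1_L\setminus\Lambda_L$ extends to a section $\Sigma$ over $\A^1_L$.

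The generic point $\eta\in X(L)$ lies in the same fiber $\A^{n+1}_L$ as $\Sigma(h(\eta))$. Hence it is homotopic to $\Sigma(0)$. Whether or not $0\in\Lambda$, there is a morphism $\A^{n+1}_k\to h^{-1}(0)$ that is surjective on $L$-points. So $\Sigma(0)$ is homotopic to a $k$-point, and Lemma \ref{criterion} applies.
\end{proof}

Theorem \ref{fibration} also covers the iterated Koras--Russell threefolds of \cite{DPO}, which were shown there to be contractible after one suspension.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
We have seen that (a)$\Rightarrow$(b)$\Rightarrow$(c). For \eqref{three}, Proposition \ref{nec} gives (c)$\Rightarrow$(d). If (d) holds, then $a$ and $F$ are coprime, so $X$ is integral. The projection to the $x$-line is a trivial $\A^2$-bundle where $a\neq0$, and its other fibers are $\Gamma_\lambda\times\A^1$. Theorem \ref{fibration} gives (a). This proves Theorem \ref{B}. Theorem \ref{A} follows from Lemma \ref{reduce} and Theorem \ref{B} applied to $X_1$.
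\end{proof}

\noindent
{\bf Example 2.} Let $k$ be perfect of characteristic $p$. Let $g\in k[t]$ satisfy $g'\neq0$, let $a\neq0$ have only multiple roots, and let $b\neq0$. The variety
$$a(x_m)b(x_1,\ldots,x_{m-1})y+z^p+g(t)+x_m=0$$
is smooth, since the derivative with respect to $x_m$ equals $1$ wherever $ab=0$. Each $\Gamma_\lambda$ is a cuspidal line with parameter $u=t^{1/p}$, and it has a cusp over each zero of $g'$. By Theorem \ref{A} the variety is $\A^1$-contractible. \qed

\section{Application to Koras--Russell threefolds of the second kind}

Let $X$ be the threefold \eqref{second}, with $s$ invertible in $k$. It is defined over the prime field, so to prove Theorem \ref{C} we may assume that $k$ is the prime field. Put
$$h=x^d+z^r,\qquad C=\{h=0\}\subset\A^2,\qquad Y=\A^2\setminus C.$$
At a singular point of $X$ we would have $h=t=0$, hence $x=z=0$. There the derivative with respect to $x$ equals $1$, so $X$ is smooth. Moreover,
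\begin{equation}\label{strata}
X\cap\{h\neq0\}\cong Y\times\A^1_t,\qquad X\cap\{h=0\}\cong\{z^r+(-t^s)^d=0\}\times\A^1_y.
\end{equation}
Since $\gcd(r,ds)=1$, both $C$ and the plane curve in \eqref{strata} are cuspidal lines.

\subsection{Cohomological triviality.}

\begin{prop}\label{complement}
The surface $Y$ and the threefold $X$ are cohomologically trivial.
\end{prop}

\begin{proof}
By \eqref{strata} and Proposition \ref{fill}, it suffices to treat $Y$. Lemma \ref{abelian}(i) gives
\begin{equation}\label{van}
H^i(Y,M)\cong H^{i+1}_C(\A^2,M)=0\qquad(i\geqslant1).
\end{equation}
The divisors $D_1=\{x=0\}$ and $D_2=\{z=0\}$ of $Y$ are disjoint copies of $\Gm$.

We claim that every $\rho\in G_{-1}(D_1)$ equals $\partial_x(G,g)$ for some $g\in G(Y\setminus D_1)$. Write $\rho=\gamma\cdot\varphi_*\iota$, with $\gamma=\rho(1)\in G_{-1}(k)$ and $\varphi\colon\KMW\to G$. By \eqref{van}, the $\KMW$-pair on $(Y,D_1)$ with residue $\iota$ has trivial torsor. So it is given by some $\kappa\in\KMW(Y\setminus D_1)$. By (R1) and (R2), $g=\gamma(x)\varphi(\kappa)$ has residue $\rho$. The same claim holds for $D_2$.

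Let $\cP$ be a $G$-torsor on $Y$. The character $x^d/z^r$ of $\Gm^2$ is primitive, so
$$Y\setminus(D_1\cup D_2)\cong(\A^1\setminus\{0,-1\})\times\Gm.$$
By Lemma \ref{line}, $\cP$ has a section over this open set. By the claim for $D_1$ and (R3), it has a section over $Y\setminus D_2$. By the claim for $D_2$ and (R3), it has a section over $Y$.
\end{proof}

\subsection{$\A^1$-connectedness.}
Let $K$ be a field containing $k$, and let $(\xi,\zeta)\in Y(K)$. The $K$-points of $X$ above $(\xi,\zeta)$ form a line, so they have a common class
$$\psi(\xi,\zeta)\in[\Spec K,X].$$
Let $o\in X(k)$ be the origin. Since $X$ contains the line $x=y=t=0$, we have $\psi(0,\zeta)=o$.

For $c,N\in K[v]$ with $N\neq0$, say that $c$ is \emph{split along} $N$ if $c$ is a non-zero $s$-th power in the residue field of every zero of $N$.

\begin{lem}\label{moves}
\begin{enumerate}[\rm (i)]
\item Let $x(v),z(v)\in K[v]$, with $h(v)=x(v)^d+z(v)^r\neq0$. Suppose that $-x(v)=c(v)c_1(v)^s$, where $c,c_1\in K[v]$ and $c$ is split along $h(v)$. Then $\psi(x(v_0),z(v_0))$ is the same for all $v_0\in K$ with $h(v_0)\neq0$.
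\item Let $R$ be a henselian discrete valuation ring with coefficient field $L$ and fraction field $K$, and let $\epsilon$ lie in its maximal ideal. Let $c,N\in L[v]$ with $c$ split along $N$, and let $0\leqslant j\leqslant\deg N$. Then $c$ is split along $N\cdot(N+\epsilon v^j)$ over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $s$ is invertible, Hensel's lemma and the Chinese remainder theorem show that $c$ is an $s$-th power modulo $h(v)^e$. So there is $t(v)\in K[v]$ with $t(v)^s+x(v)\equiv0\pmod{h(v)^e}$. Hence the plane curve $(x(v),z(v))$ lifts to a morphism $\A^1_K\to X$.

(ii) The algebra $R[v]/(N+\epsilon v^j)$ is finite over $R$. It is a product of henselian local rings, whose residue fields are those of the zeros of $N$. So $c$ is the $s$-th power of a unit in this algebra.
\end{proof}

\begin{prop}\label{connected}
Let $L=k(x_0,z_0)$, with $x_0,z_0$ algebraically independent over $k$. Then $\psi(x_0,z_0)=o$ in $[\Spec L,X]$.
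\end{prop}

\begin{proof}
Since $\gcd(r,ds)=1$, there are positive integers $i,j,i',j'$ with
$$s^2\mid i,\quad di-rj=1,\qquad\qquad s\mid i',\quad rj'-di'=1.$$
Let $w$ be a coordinate on $\mathbb P^1_L$, and put
$$\xi=x_0w^i,\qquad\zeta=z_0w^j,\qquad w_1=-z_0^r/x_0^d.$$
Then $h(\xi,\zeta)=w^{rj}(x_0^dw+z_0^r)$. So $(x,z,t)=(\xi,\zeta,0)$ defines a morphism
$$\Phi\colon\Omega=\mathbb P^1_L\setminus\{0,\infty,w_1\}\longrightarrow Y\times\A^1\subset X.$$
We will extend its homotopy class across $0$ and $\infty$. Let $R_0,R_\infty$ be the henselian local rings of $\mathbb P^1_L$ at these points, with fraction fields $K_0,K_\infty$.

\smallskip\noindent
{\it Step 1: over $K_0$ we have $\psi(\xi,\zeta)=o$.} The element $\epsilon=\xi^d/\zeta^r=x_0^dw/z_0^r$ lies in the maximal ideal of $R_0$. Put
$$N(v)=\Bigl(\frac{1+x_0v}{1+x_0}\Bigr)^d,\qquad x(v)=\xi vN^{i'},\qquad z(v)=\zeta N^{j'}.$$
Then
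$$h(v)=\zeta^rN^{di'}(N+\epsilon v^d),\qquad -x(v)=(-x_0v)\bigl(w^{i/s}N^{i'/s}\bigr)^s.$$
The polynomial $-x_0v$ takes the value $1$ at the zero of $N$. By Lemma \ref{moves}(ii) it is split along $h(v)$. Comparing $v=1$ with $v=0$ in Lemma \ref{moves}(i) gives
$$\psi(\xi,\zeta)=\psi(0,\zeta N(0)^{j'})=o.$$

\smallskip\noindent
{\it Step 2: over $K_\infty$ the class $\psi(\xi,\zeta)$ comes from $X(R_\infty)$.} Now $\epsilon=\zeta^r/\xi^d=z_0^r/(x_0^dw)$ lies in the maximal ideal of $R_\infty$. Put
$$N(v)=\Bigl(\frac{v^s+x_0}{1+x_0}\Bigr)^r,\qquad x(v)=\xi N^{i},\qquad z(v)=\zeta vN^{j}.$$
Then
$$h(v)=\xi^dN^{rj}(N+\epsilon v^r),\qquad -x(v)=(-x_0)\bigl(w^{i/s}N^{i/s}\bigr)^s.$$
At the zeros of $N$ we have $-x_0=v^s$. So Lemma \ref{moves} gives $\psi(\xi,\zeta)=\psi(\xi N(0)^i,0)$.

Next put $v_1=w^{i/s^2}$ and
$$x_1=\frac{\xi N(0)^i}{(v_1^s+x_0)^s}=\frac{x_0N(0)^i}{(1+x_0w^{-i/s})^s}.$$
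This is a unit of $R_\infty$, and it is $x_0$ times an $s$-th power. Lemma \ref{moves}(i) applies to the curve $(x_1(v^s+x_0)^s,\,0)$, with $c=-x_0$. Comparing $v=v_1$ with $v=0$ gives
$$\psi(\xi,\zeta)=\psi(\xi N(0)^i,0)=\psi(x_1x_0^s,0).$$
The point $(x_1x_0^s,0)$ lies in $Y(R_\infty)$, and it lifts to $X(R_\infty)$.

\smallskip\noindent
{\it Step 3: gluing.} Let $\mathcal F$ be an $\A^1$-fibrant model of $X$, and let $T=\mathbb P^1_L\setminus\{w_1\}\cong\A^1_L$. Nisnevich excision, passed to the limit over neighborhoods of $0$ and $\infty$, identifies $\mathcal F(T)$ with the homotopy pullback of
$$\mathcal F(\Omega)\longrightarrow\mathcal F(K_0)\times\mathcal F(K_\infty)\longleftarrow\mathcal F(R_0)\times\mathcal F(R_\infty).$$
By Steps 1 and 2, there is therefore a class in $[T,X]$ that restricts to $\Phi$ on $\Omega$ and to $o$ on $\Spec R_0$. By $\A^1$-invariance, its values at the $L$-points $w=1$ and $w=0$ agree. These values are $\psi(x_0,z_0)$ and $o$.
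\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The generic point of $X$ lies above $(x_0,z_0)\in Y(k(X))$. By Proposition \ref{connected}, its class is that of $o$. By Proposition \ref{complement}, $X$ is cohomologically trivial. Lemma \ref{criterion} shows that $X$ is $\A^1$-contractible over the prime field, and the theorem follows by base change.
\end{proof}

\end{document}
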